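\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\cost}{cost}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Robust Gossip up to the Breakdown Point:\\ Optimal Quantile and Mean Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study gossip algorithms against an adversary who, in every round, rewrites the messages of a $\beta$ fraction of the $n$ nodes. Haeupler, Kaufmann, Ravi and Schaller computed an $\eps$-approximate median in an optimal number of rounds when $\beta\le\eps/14$ and $\eps=\Omega(n^{-0.0019})$. For other quantiles and for the mean they need $\beta=O(\eps^{2.5})$. No algorithm can tolerate $\beta>\eps$.

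We show that, for every constant $\eta>0$, the same round complexity is achievable for all quantiles and for the mean whenever $\eps\ge(1+\eta)\beta$, all the way down to $\eps=1/n$. Messages have $O(\log n)$ bits.

We also show that the slack $\eta$ cannot be removed, and we determine its price. With $R=\eps/(\eps-\beta)$, the median and the mean cost an additional $\Theta(R^2/\log R)$ rounds in all sufficiently large networks. The lower bound holds even with identifiers and unbounded messages.
\end{abstract}

\section{Introduction}

In a gossip algorithm, each of $n$ nodes repeatedly contacts a random node and pushes or pulls a short message. This suffices to compute averages \cite{KDG03} and exact quantiles \cite{HMS18} in $O(\log n)$ rounds. Haeupler, Kaufmann, Ravi and Schaller \cite{HKRS26} asked what remains possible against a \emph{$\beta$-strong adversary}, who selects $\beta n$ nodes in each round and rewrites their messages. The goal is then an $\eps$-approximation with \emph{correctness level} $\gamma$, meaning that at most $\gamma n$ nodes give a wrong answer. Their main theorem computes the median in $O(\cL)$ rounds, where
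\[
\cL:=\log\frac1\eps+\log\log\frac1\gamma+\frac{\log(1/\gamma)}{\log(1/\beta)},
\]
and they give lower bounds matching each term. The theorem requires $\beta\le\eps/14$ and $\eps=\Omega(n^{-0.0019})$. Their results for general quantiles and the mean require $\beta=O(\eps^{2.5})$, and their mean algorithm is slower. Yet the only known obstructions are that $\eps\ge\beta$, since $\beta n$ nodes may lie about their inputs, and that ranks have resolution $1/n$.

One would therefore like to have $O(\cL)$ rounds for all of these problems and all $\eps>\beta$. There are two difficulties. First, the adversary gets a fresh budget in each round. To approach $\eps=\beta$, an algorithm must pay essentially once for this budget, although it communicates many times. Second, algorithms that resample values introduce noise of order $n^{-1/2}$. The known way around this noise is to conserve mass exactly, and corrupted messages destroy mass conservation.

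We overcome both difficulties. The bound $O(\cL)$ holds as soon as $\eps/\beta$ is bounded away from $1$, and it fails as $\eps/\beta$ tends to $1$.

\textbf{Paper Organization.} Section~\ref{sec:results} states the results. Section~\ref{sec:model} defines the model and presents the algorithms, and Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:near}, \ref{sec:small} and~\ref{sec:lower} outline the proofs for accuracy close to $\beta$, for very small $\eps$, and for the lower bound. The appendix contains the complete proofs.

\section{Results}\label{sec:results}

Throughout, $n$ is sufficiently large, $\eps\le\frac12$ and $\frac1{2n}\le\gamma\le\frac14$. We fix an arbitrary constant $\beta_0<\frac12$ and assume $\beta\le\beta_0$. An event holds \emph{with high probability (w.h.p.)} if it fails with probability $O(n^{-c})$, where $c$ can be made any constant by adjusting the other constants. We write
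\[
\Delta:=\eps-\beta,\qquad R:=\eps/\Delta\ge1 .
\]

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Fix $\eta>0$. For every $\eps\ge\max\{(1+\eta)\beta,1/n\}$ and $\phi\in[0,1]$, there are gossip algorithms with messages of $O(\log n)$ bits that, against a $\beta$-strong adversary, w.h.p.\ solve the $\eps$-approximate $\phi$-quantile problem and the $\eps$-approximate mean problem with correctness level $\gamma$ in $O(\cL)$ rounds.
\end{restatable}

The bound matches the lower bounds for the median and the mean in \cite[Theorem 4 and Proposition 5]{HKRS26}. If $\beta\le\eps<1/n$, no node can be corrupted, and \cite{KDG03,HMS18} apply. The table compares Theorem~\ref{thm:main} with Theorems 1--3 of \cite{HKRS26}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
 & corruption & accuracy & rounds\\\hline
median \cite{HKRS26} & $\beta\le\eps/14$ & $\eps=\Omega(n^{-0.0019})$ & $O(\cL)$\\
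quantiles \cite{HKRS26} & $\beta\le\eps^{2.5}/16$ & $\eps=\Omega(n^{-0.0019})$ & $O(\cL)$\\
mean \cite{HKRS26} & $\beta\le(\eps/100)^{2.5}$ & $\eps=\tilde\Omega(n^{-1/5})$ & $O(\cL+\log\frac1{\gamma+\beta})$\\\hline
all three, Theorem~\ref{thm:main} & $\beta\le\eps/(1+\eta)$ & $\eps\ge1/n$ & $O(\cL)$
\end{tabular}
\end{center}

The next theorem lets $\beta$ come within $1/n$ of $\eps$.

\begin{restatable}{theorem}{thmnear}\label{thm:near}
Fix $\sigma\in(0,\frac12)$. For every $\eps\ge\max\{\beta+1/n,\,n^{-1/2+\sigma}\}$ and $\phi\in[0,1]$, there are pull-only gossip algorithms with messages of $O(\log n)$ bits that, against a $\beta$-strong adversary, w.h.p.\ solve the $\eps$-approximate $\phi$-quantile and mean problems with correctness level $\gamma$ in
\[
O\left(\frac{R^2}{\log(2R)}+\cL\right)
\]
rounds.
\end{restatable}

The new term, including its logarithmic denominator, is necessary.

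\begin{restatable}{theorem}{thmlower}\label{thm:lower}
There are constants $c,R_0>0$ such that the following holds. Let $n^{-1/10}\le\eps\le\frac16$, $\beta<\eps$, $R\ge R_0$ and $\gamma\le\frac1{10}$. Every gossip algorithm that, against a $\beta$-strong adversary, solves the $\eps$-approximate median or mean problem with correctness level $\gamma$ with probability at least $\frac9{10}$ needs at least
\[
c\cdot\min\left\{\frac{R^2}{\log R},\ \log n\right\}
\]
rounds. This holds even with identifiers, shared randomness and unbounded messages.
\end{restatable}

Thus, in the range of Theorem~\ref{thm:lower} and whenever $R^2/\log R=O(\log n)$, the round complexity of the median and the mean is $\Theta(R^2/\log R+\cL)$. In particular, Theorem~\ref{thm:main} is false if $\eps\ge(1+\eta)\beta$ is replaced by $\eps>\beta$.

\section{Model Definition and Algorithm Overview}\label{sec:model}

We use the model of \cite{HKRS26}. Rounds are synchronous. In each round every node contacts a uniformly random node, possibly itself, and pushes or pulls one message. Inputs and messages have $O(\log n)$ bits, and the nodes know the parameters of the problem. Before the random choices of a round are made, the adversary selects at most $\beta n$ \emph{corrupted} nodes. It may then replace every message pulled from these nodes. It knows the whole history and is computationally unbounded.

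For pushes, \cite{HKRS26} mentions two conventions: the adversary alters the messages pushed \emph{by} corrupted nodes, or those pushed \emph{to} them. Our upper bounds hold under either one. Theorem~\ref{thm:lower} uses the first, which is the one that covers Byzantine nodes. For pull-only algorithms the two coincide.

A value $y$ is an \emph{$\eps$-approximate $\phi$-quantile} if at most $(\phi+\eps)n$ inputs are smaller than $y$ and at least $(\phi-\eps)n$ inputs are at most $y$. In the mean problem, the inputs lie in $[0,M]$ and the permitted error is $\eps M$. We scale so that $M=1$. We write $\clip(x,I)$ for the point of the interval $I$ nearest to $x$.

\textbf{The crossing problem.} We treat quantiles and means together. Let $\cD$ be a totally ordered set of polynomial size, with least element $\bot$ and greatest element $\top$. A \emph{threshold} is an element of $\cD\setminus\{\top\}$. Each node $v$ holds a \emph{ticket}, which is a probability distribution on at most two points of $\cD$, described by $O(\log n)$ bits. Let $F_v$ be its distribution function. All nodes also know a distribution function $W$ on $\cD$. For a threshold $\theta$, put
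\[
F(\theta):=\frac1n\sum_vF_v(\theta),\qquad D(\theta):=F(\theta)+W(\theta)-1 .
\]
We call $y\in\cD$ \emph{$\eps$-accurate} if, for every threshold $\theta$,
\begin{equation}\label{eq:accurate}
D(\theta)\ge\eps\ \Rightarrow\ y\le\theta,\qquad\qquad D(\theta)\le-\eps\ \Rightarrow\ y>\theta .
\end{equation}
For quantiles, tickets are point masses at the inputs and $W\equiv1-\phi$ on thresholds. For the mean $\mu$, node $v$ has a Bernoulli$(x_v)$ ticket and $W$ is uniform, so that $D(\theta)=\theta-\mu$.

To take a \emph{mixed sample}, a node pulls a ticket and tosses a fair coin. On heads it draws a point from the pulled ticket, and on tails it draws a point from $W$. Malformed messages are always read as some fixed valid message. Algorithm~\ref{alg:cross} solves the crossing problem. Its odd integers $K_0=O(1)$ and $K_1=O(1+\log\frac1\gamma/\log\frac1{p^*})$ are chosen in Appendix~\ref{app:near}.

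\begin{algorithm}[ht]
\caption{\textsc{Crossing}($v$)}\label{alg:cross}
\DontPrintSemicolon
$\omega\gets\frac12-\beta_0$;\quad $g\gets\eps-\beta$\;
\tcp{Phase 1}
\While{$\beta+g<(1-\omega)/2$}{
 $r\gets(\beta+g)/g$;\quad $t\gets\lceil2r/\omega\rceil$\;
 $k\gets$ least even integer $\ge\max\{256,\ 16t,\ 16t^2/(\sigma\ln(2r))\}$\;
 Take $k$ mixed samples and sort them as $Y_1\le\dots\le Y_k$\;
 Clip the points of the own ticket to $[Y_{k/2-t+1},Y_{k/2+t}]$\;
 $a\gets\pr{\Bin(k,\frac12)\ge\frac k2+t}$;\quad $W(\theta)\gets(1-2a)W(\theta)+a$ for all thresholds $\theta$\;
 $g\gets(1+e^{-10}\omega)g$\;
}
\tcp{Phase 2}
$z_v\gets$ median of $K_0$ mixed samples\;
$p\gets\min\{\frac1{160},\frac\omega2\}$;\quad $p^*\gets\max\{\beta,\gamma,n^{-1/3}\}$\;
\While{$p>p^*$}{
 $z_v\gets$ median of $5$ pulled values $z_u$;\quad $p\gets\max\{p^2,p^*\}$\;
}
Output the median of $K_1$ pulled values $z_u$\;
\end{algorithm}

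For $\eps<n^{-1/3}$ we also use pushes. Let \textsc{Rough} denote Algorithm~\ref{alg:cross} with $\eps=2n^{-1/3}$, $\sigma=\frac16$ and $\gamma=\frac1{2n}$. The main subroutine is Algorithm~\ref{alg:contract}, in which $C$ is a large constant and $J=\Theta(\log n)$. It takes numbers $x_v$ lying in some interval of known length $w$. It shrinks that interval by a factor $n^{1/4}$, while the adversary can move their mean by only $O(\beta w)$.

\begin{algorithm}[ht]
\caption{\textsc{Contract}($v,w$)}\label{alg:contract}
\DontPrintSemicolon
$z_v\gets x_v+U_v$, with $U_v$ uniform in $[-2w,2w]$\;
$m_v\gets$ \textsc{Rough} median of the values $z_u$;\quad $y_v\gets(x_v-m_v)/w$\;
\For{$j=1$ to $7+J$}{
 $(k,\tau)\gets(\lceil\log n\rceil,C)$ if $j\le7$, and $(k,\tau)\gets(2,C/\log n)$ otherwise\;
 Push $\clip(y_v,[-\tau,\tau])$ in each of $k$ rounds\;
 Clip each received number to $[-\tau,\tau]$, and set $y_v$ to their sum divided by $k$\;
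}
$x_v\gets m_v+w\cdot\clip(y_v,[-\frac14n^{-1/4},\frac14n^{-1/4}])$\;
\end{algorithm}

Some ranges remain open. We do not know whether $\Omega(R^2/\log R)$ rounds are needed when this quantity is much larger than $\log n$. We also do not determine the dependence on $R$ for $\eps<n^{-1/10}$; below $n^{-1/2+\sigma}$ our upper bound is stated only for bounded $R$. Finally, our constants grow as $\beta_0$ approaches $\frac12$.

\section{Related Work}\label{sec:related}

The closest work is \cite{HKRS26}, which introduced the model and the correctness level. Phase~2 of Algorithm~\ref{alg:cross} is a variant of the tournament and final vote used there and in \cite{HMS18}. Doerr et al.\ \cite{DGMSS11} analyzed the rule in which a node takes the median of its own value and two samples. They obtain accuracy $O(\sqrt{\log n/n})$ against about $\sqrt n$ corrupted nodes. Their rule is the case $k=2$, $t=1$ of the clipping step in Phase~1. Amplification of a small bias under random noise was studied by Feinerman, Haeupler and Korman \cite{FHK17}.

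Mass-conserving averaging and its variance analysis are due to Kempe, Dobra and Gehrke \cite{KDG03}. Haeupler, Mohapatra and Su \cite{HMS18} compute exact quantiles by narrowing a window of ranks, counting the values below it, and duplicating the values inside it. We follow that plan for small $\eps$. Our contribution there is to make all the steps together lose only $(1+\eta)\beta$. Clipping is a standard defense in Byzantine-robust decentralized learning \cite{HKJ22,GDH24}.

Busch and Kowalski \cite{BK21} solve binary majority in population protocols with $f$ Byzantine nodes. They use $O(\log^3n)$ parallel time and an initial margin of order $\min\{f+\sqrt{n\log n},\,f\log^2n+1\}$. Their nodes have far less memory than ours, so the results are not directly comparable.

Turning a quantile into a median by padding with extreme values is folklore. Recovering a mean from comparisons with uniform noise is known as dithering \cite{GS93}; see \cite{AC26} for a recent use in robust statistics. Our lower bound applies Huber's least favorable distributions \cite{Hub65}, which clip a likelihood ratio, recursively along the communication tree.

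\section{Approaching the Breakdown Point}\label{sec:near}

The following result is proved in Appendix~\ref{app:near}.

\thmnear*

\textbf{Proof Sketch.} Fix a threshold with $D(\theta)\ge\beta+g$. A mixed sample is at most $\theta$ with probability at least $(1+g)/2$, whatever the adversary does. Suppose that nodes replaced their values by the median of $k$ samples. They would give up a margin of $\beta+g$ and receive one of order $g\sqrt k$. This is a gain only for $k=\Omega(r^2)$, where $r=(\beta+g)/g$.

In Phase~1, a node instead keeps its ticket unless the samples contradict it by a margin of order $r$. Evidence this strong outweighs the node's own ticket, so such changes increase $D(\theta)$ on average. With $k=\Theta(r^2/\log r)$ they happen with probability about $r^{-\sigma/2}$. This is rare, but it is enough to increase $g$ by a constant factor. The costs of the iterations decrease geometrically until they are constant. Once $g$ is a constant, ordinary median tournaments finish the job.

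\section{Arbitrarily Small Errors}\label{sec:small}

Theorem~\ref{thm:near} gives the main theorem for $\eps\ge n^{-1/3}$. Appendix~\ref{app:small} covers the remaining range, where $O(\log n)$ rounds are available.

\thmmain*

\textbf{Proof Sketch.} Each node first pushes its input $K=\Theta(\log n)$ times, each copy having weight $1/K$. The adversary alters total weight about $\beta n$. We arrange for everything after this step to lose only a small fraction of $\beta n$.

For the mean, the weights received by the nodes now lie in a short interval, and we apply \textsc{Contract} a constant number of times. Its first seven iterations reduce all honest messages to size $O(\log^{-3}n)$. After that, the clipping radius is small enough to absorb the corruptions of $O(\log n)$ further rounds.

For quantiles, nodes outside a window of ranks replace their inputs by $\bot$ or $\top$. We count the copies of $\bot$ as above and repeatedly duplicate the values inside the window. Each duplication halves the weight of a message, so the damage is a geometric series. The count and the window values use the same initial $K$ pushes, which prevents the adversary from spending its budget once on each. A call to \textsc{Rough} then shrinks the window by a polynomial factor.

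\section{Lower Bounds on Round Complexity}\label{sec:lower}

The proof of the lower bound is in Appendix~\ref{app:lower}.

\thmlower*

\textbf{Proof Sketch.} Consider two worlds in which the inputs are random bits of bias slightly more than $+\eps$ and $-\eps$. The adversary changes every message so that its log-likelihood ratio between the worlds is $O(\Delta)$. After $T$ rounds, the evidence a node has received is then of order $\Delta\sqrt T$, while its own bit is evidence of order $\eps$. As long as the own bit dominates, the adversary can hide the node's knowledge by corrupting it with probability slightly below $\beta$. The received evidence dominates with probability $\exp(-\Omega(R^2/T))$. This is below $1/R$, and fits into the adversary's spare budget, until $T$ has order $R^2/\log R$.

\appendix

\section{Tools and Bounds}

We use the following standard facts.
\begin{itemize}
\item \emph{Hoeffding.} A sum of $m$ independent variables, each confined to an interval of length $b$, exceeds its mean by $x$ with probability at most $\exp(-2x^2/(mb^2))$. In particular, an average of $n$ independent $[0,1]$-variables is w.h.p.\ within $\delta=O(\sqrt{\log n/n})$ of its mean.
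\item \emph{Bernstein.} A sum of independent variables bounded in absolute value by $b$, with total variance $V$, is w.h.p.\ within $O(\sqrt{V\log n}+b\log n)$ of its mean.
\item \emph{Majority.} For odd $k$ and $q\le\frac12$, we have $\pr{\Bin(k,q)>k/2}\le(4q(1-q))^{k/2}$.
\item \emph{Load.} If $N\le n^{0.95}$ messages go to independent uniform nodes, then w.h.p.\ every node gets at most a constant number $h$ of them. Indeed, the failure probability is at most $n(N/n)^h$.
\end{itemize}

The next lemma handles the adaptivity of the adversary.

\begin{lemma}\label{lem:dom}
Suppose that every node performs a trial in each of $k$ rounds. Suppose that, given the past and the set of corrupted nodes of a round, its $n$ trials are independent and succeed with probability at least $q$. Then there is a coupling with independent $\Bin(k,q)$ variables $S_v$ such that each node $v$ has at least $S_v$ successes.
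\end{lemma}
\begin{proof}
If a trial has conditional success probability $q'$, retain a success with probability $q/q'$. Given everything earlier, the retained successes of a round are independent Bernoulli$(q)$ variables.
\end{proof}

\begin{lemma}\label{lem:bin}
Let $k$ be even, let $1\le t\le k/2$ be an integer, and let $X\sim\Bin(k,\frac{1+g}2)$ with $0\le g<1$. Put $A=\pr{X\ge\frac k2+t}$ and $B=\pr{X\le\frac k2-t}$, and let $a$ be their common value at $g=0$. Then
\[
\text{(i) } A+B\ge2a,\qquad\text{(ii) } B\le ae^{-2gt},\qquad\text{(iii) } a\ge e^{-9-8t^2/k}\ \text{ if } k\ge\max\{256,16t\}.
\]
\end{lemma}
\begin{proof}
(i) With $q=(1+g)/2$, the derivative of $A+B$ in $q$ is
\[
k\left(\pr{\Bin(k-1,q)=\tfrac k2+t-1}-\pr{\Bin(k-1,q)=\tfrac k2-t}\right).
\]
The two binomial coefficients involved are equal, so this is nonnegative for $q\ge\frac12$.

(ii) For $s\le\frac k2-t$, the probability of $X=s$ is its value at $g=0$ times $(1-g^2)^s(1-g)^{k-2s}\le e^{-2gt}$.

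(iii) Let $g=0$. We have $\pr{X=k/2}\ge1/\sqrt{2k}$. For $j\le k/8$,
\[
\frac{\pr{X=k/2+j}}{\pr{X=k/2}}\ge\prod_{i=1}^j\left(1-\frac{4i-2}k\right)\ge e^{-4j^2/k}.
\]
Sum over the at least $\sqrt k$ integers $j\in[t,t+\sqrt k]$. They satisfy $j\le k/8$ and $j^2\le2t^2+2k$.
\end{proof}

\section{Approaching the Breakdown Point}\label{app:near}

\begin{proposition}\label{prop:cross}
Let $\eps\ge\frac12n^{-1/2+\sigma}$ and $\Delta\ge\frac1{2n}$. Algorithm~\ref{alg:cross} takes $O(R^2/\log(2R)+\cL)$ rounds, and w.h.p.\ all but $\gamma n$ nodes output an $\eps$-accurate value.
\end{proposition}

The initial function $D$ is nondecreasing. It therefore suffices to check \eqref{eq:accurate} at the least threshold with $D\ge\eps$ and at the greatest threshold with $D\le-\eps$, if these exist. The algorithm is symmetric under reversing the order of $\cD$. We fix the first of these thresholds, call it $\theta$, and show that w.h.p.\ at most $\gamma n/2$ nodes output a value above $\theta$. Below, $F_v$, $F$, $W$ and $D$ denote the current values at $\theta$.

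Call a mixed sample \emph{good} if it is at most $\theta$ and comes from $W$ or from an uncorrupted node. If $D\ge\beta+g$, the samples of one round are independently good with probability at least
\begin{equation}\label{eq:good}
\tfrac12(F-\beta)+\tfrac12W\ge\tfrac12(1+g).
\end{equation}

\begin{lemma}\label{lem:step}
If $D\ge\beta+g$ at the start of an iteration of Phase~1, then w.h.p.\ the same holds at its end, with the updated $g$.
\end{lemma}
\begin{proof}
Write $d=\beta+g$, so that $1-2d\ge\omega$, and use primes for updated values. A node with at least $\frac k2+t$ good samples gets $F_v'=1$. A node with more than $\frac k2-t$ good samples has $Y_{k/2-t+1}\le\theta$, so it gets $F_v'\ge F_v$. By \eqref{eq:good} and Lemma~\ref{lem:dom}, there are independent $S_v\sim\Bin(k,\frac{1+g}2)$ with
\[
1-F_v'\le\mathbf 1\left[S_v\le\tfrac k2-t\right]+(1-F_v)\,\mathbf 1\left[|S_v-\tfrac k2|<t\right].
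\]
By Hoeffding's inequality and Lemma~\ref{lem:bin}(i), w.h.p.
\[
1-F'\le B+(1-A-B)(1-F)+\delta\le B+(1-2a)(1-F)+\delta .
\]
Since $W'=(1-2a)W+a$, we get
\[
D'=W'-(1-F')\ge(1-2a)d+a-B-\delta .
\]
The choice of $t$ gives $2gt\ge\frac{4d}{1-2d}\ge2\ln\frac1{1-2d}$. So $B\le a(1-2d)^2$ by Lemma~\ref{lem:bin}(ii), and
\[
D'\ge d+2ad(1-2d)-\delta\ge d+2a\omega d-\delta .
\]
By Lemma~\ref{lem:bin}(iii) and the choice of $k$, we have $a\ge e^{-9}(2r)^{-\sigma/2}$. As $r\le R\le n$ and $d\ge\eps$, this gives $a\omega d=\Omega(n^{-1/2+\sigma/2})$, which exceeds $\delta$. As $d=rg$ and $r\ge1$, it also gives $a\omega d\ge e^{-10}\omega g$. Hence $D'\ge d+e^{-10}\omega g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
\emph{Phase 1.} The value $g$ starts at $\Delta$ and grows geometrically, so there are $O(\log\frac1\eps+\log R)$ iterations. An iteration takes $O(r^2/\log(2r))$ rounds. This is $O(1)$ if $r\le2$. Otherwise it is $O(rR/\log(2R))$, and in iteration $i=0,1,\dots$ we have $r\le2\beta/g\le2R(1+e^{-10}\omega)^{-i}$. The total is $O(R^2/\log(2R)+\log\frac1\eps)$. By Lemma~\ref{lem:step}, w.h.p.\ the phase ends with $D\ge\beta+\omega/2$.

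\emph{Phase 2.} We claim that w.h.p.\ the fraction of nodes with $z_v>\theta$ is always at most $p$. Choose the constant $K_0$ so that $(1-\omega^2/4)^{K_0/2}$ is at most half of the initial $p$. The claim then holds initially, by \eqref{eq:good}, Lemma~\ref{lem:dom}, the majority bound and Hoeffding's inequality.

Inside the loop, a pull is corrupted or above $\theta$ with probability at most $p+\beta\le2p$. By Lemma~\ref{lem:dom}, the new fraction is w.h.p.\ at most
\[
10(2p)^3+\delta\le p^2/2+p^*/2\le\max\{p^2,p^*\}.
\]
This proves the claim. The loop has $O(1+\log\log\frac1\gamma)$ iterations.

In the last step, a pull is corrupted or above $\theta$ with probability at most $q=p+\beta\le\min\{\frac{1-\omega}2,2p^*\}$. Therefore
\[
4q(1-q)\le\min\{1-\omega^2,8p^*\}\le(p^*)^{c}
\]
for a constant $c>0$; to see this, distinguish whether $p^*\le\frac1{64}$. For any constant $C'$, a suitable $K_1=O(1+\log\frac1\gamma/\log\frac1{p^*})$ now makes the events ``$v$ outputs a value above $\theta$'' dominated by independent events of probability $\gamma^{C'+3}$. With $j=\lfloor\gamma n/2\rfloor+1$, at least $j$ of them occur with probability at most
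\[
(en\gamma^{C'+3}/j)^j\le\gamma^{C'j}\le n^{-C'/2}.
\]
The last inequality uses $j\ge1$ if $\gamma\le n^{-1/2}$, and $j\ge\sqrt n/2$ otherwise. Finally, $K_1=O(1+\log\frac1\gamma/\log\frac1\beta)$ by the definition of $p^*$ and because $\gamma\ge\frac1{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
For quantiles, let $\cD$ consist of the possible inputs and two new elements $\bot,\top$. Use point masses as tickets, and let $W$ put mass $1-\phi$ on $\bot$ and mass $\phi$ on $\top$. Then $D(\theta)=\rk(\theta)/n-\phi$, where $\rk(\theta)=|\{v:x_v\le\theta\}|$. Applying \eqref{eq:accurate} to $y$ and to its predecessor shows that an $\eps$-accurate $y$ is an $\eps$-approximate $\phi$-quantile. An accurate output $\bot$ or $\top$ is replaced by the least or greatest possible input, which is then correct.

For the mean, let $\cD$ be the multiples of $\frac1{4n}$ in $[0,1]$. Round the inputs to $\cD$, and let $\mu$ be their new mean. Give node $v$ the ticket with mass $x_v$ on $1$ and mass $1-x_v$ on $0$, and let $W(\theta)=\theta$. Then $D(\theta)=\theta-\mu$, so an $\eps'$-accurate value is within $\eps'+\frac1{4n}$ of $\mu$. Apply Proposition~\ref{prop:cross} with $\eps'=\eps-\Delta/2$, which at most doubles $R$. The total error is at most $\eps'+\frac1{2n}\le\eps$.
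\end{proof}

\section{Arbitrarily Small Errors}\label{app:small}

If $\eps\ge n^{-1/3}$, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:near}, since $R\le1+1/\eta$. From now on, assume $\eps<n^{-1/3}$ and, without loss of generality, $\eta\le1$. We show that w.h.p.\ \emph{every} node can be correct after $O(\log n)=O(\log\frac1\eps)$ rounds.

As $\beta<n^{-1/3}$, Proposition~\ref{prop:cross} shows that \textsc{Rough} takes $O(\log n)$ rounds and w.h.p.\ gives every node a $2n^{-1/3}$-accurate value. If $\beta n<1$, nothing can be corrupted and we set $\beta=0$. Real numbers are rounded to multiples of $n^{-20}$. We omit the rounding errors, which are negligible compared with the additive slack in every bound below.

Let $\lambda\in(0,\frac1{10})$ be a small constant, chosen at the end in terms of $\eta$. Constants in error bounds will not depend on $\lambda$, though the number of rounds will. Let $K=\lceil A_\lambda\log n\rceil$ for a sufficiently large constant $A_\lambda$.

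In a push round, every node sends exactly one message, possibly blank. Depending on the convention, the number of altered messages in $k$ push rounds is at most $\beta nk$, or is dominated by $\Bin(nk,\beta)$. Since $\beta n\ge1$ or $\beta=0$, in both cases w.h.p.
\begin{equation}\label{eq:altered}
\begin{aligned}
&K\text{ push rounds contain at most }(1+\lambda)\beta nK\text{ altered messages, and}\\
&k\text{ push rounds contain }O(\beta n(k+\log n))\text{ altered messages.}
\end{aligned}
\end{equation}
We use nothing else about the corruption of pushes.

\subsection{Averaging}

In a \emph{$k$-split}, every node pushes its number in $k$ consecutive rounds, and then replaces it by the sum of the received numbers divided by $k$. Without corruption, this maps a vector $y$ to $Py$, where $kP_{vu}$ counts the pushes from $u$ to $v$. The columns of $P$ sum to $1$. For a row vector $\pi$, the entry $(\pi P)(u)$ is the average of $\pi$ over the $k$ targets of $u$.

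Let $P_1,\dots,P_{7+J}$ be the independent matrices of the splits in Algorithm~\ref{alg:contract}. We first analyze these splits without corruption and without clipping.

\begin{lemma}\label{lem:linear}
Let $y^0$ satisfy $\|y^0\|_\infty\le2$ and have mean $\bar y$ with $|\bar y|\le16n^{-1/3}$. Put $y^j=P_jy^{j-1}$. For a suitable $J=\Theta(\log n)$, w.h.p.
\[
\|y^j\|_\infty=O(1)\ \ (j\le6),\qquad\|y^j\|_\infty=O(1/\log n)\ \ (j\ge7),\qquad\|y^{7+J}\|_\infty\le\tfrac14n^{-1/4}.
\]
\end{lemma}
\begin{proof}
Let $k=\lceil\log n\rceil$. W.h.p.\ every node receives $O(k)$ messages in each of the first seven splits. This gives the first bound.

Fix $v$, and expose $P_7,P_6,\dots,P_2$ in this order, starting from the unit row vector $\pi=e_v$ and replacing $\pi$ by $\pi P_j$. Each step multiplies $\|\pi\|_1$ by $O(1)$ and the size of the support by $O(k)$. The support thus has polylogarithmic size, and it is independent of the next matrix. So w.h.p.\ every node has only $O(1)$ of its $k$ targets in the support, and the step multiplies $\|\pi\|_\infty$ by $O(1/k)$. Consequently $\pi=e_vP_7\cdots P_2$ satisfies $\|\pi\|_1=O(1)$ and $\|\pi\|_\infty=O(k^{-6})$.

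Given $\pi$, the number $y^7_v=\pi P_1y^0$ is a sum of $nk$ independent terms $y^0_u\,\pi(\text{target})/k$. Its mean is $\bar y\|\pi\|_1$, each term is $O(k^{-7})$, and its variance is at most $4\|\pi\|_2^2/k=O(k^{-7})$. Bernstein's inequality gives, w.h.p.,
\begin{equation}\label{eq:seven}
\|y^7\|_\infty=O(\log^{-3}n).
\end{equation}

Now let $P$ be a $2$-split, and let $\pi$ have entries in $[0,1]$. Then $\pi P$ also has entries in $[0,1]$, and for $0\le s\le1$,
\[
\E\,e^{s\|\pi P\|_1}=\Big(\frac1n\sum_ue^{s\pi(u)/2}\Big)^{2n}\le\exp\Big(2\sum_u(e^{s\pi(u)/2}-1)\Big)\le e^{(s+s^2)\|\pi\|_1}.
\]
Starting at $s=\frac1{4J}$, up to $J$ applications of $s\mapsto s+s^2$ keep $s\le\frac1{2J}$. Hence $Q_j=P_j\cdots P_8$ satisfies $\E\exp(\|e_vQ_j\|_1/(4J))\le2$. By Markov's inequality, w.h.p.\ all row sums of all $Q_j$ are $O(\log^2n)$. With \eqref{eq:seven}, this gives the second bound.

Finally, write $y^7=z+\bar y\mathbf 1$, where $z$ has sum zero. A $2$-split preserves the sum. For a vector $z$ of sum zero, each entry of $Pz$ has mean zero and variance at most $\|z\|_2^2/(2n)$, so $\E\|Pz\|_2^2\le\frac12\|z\|_2^2$. For a large enough $J=O(\log n)$, Markov's inequality gives $\|Q_{7+J}z\|_\infty\le1/n$ w.h.p. Also $\|Q_{7+J}\,\bar y\mathbf 1\|_\infty=O(n^{-1/3}\log^2n)$. The third bound follows.
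\end{proof}

\begin{lemma}\label{lem:avg}
Suppose the nodes hold numbers in an interval of known length $w\le1$. In $O(\log n)$ rounds, w.h.p.\ every node learns their mean up to an error of $O(\beta w)+n^{-3}$.
\end{lemma}
\begin{proof}
Consider one call to \textsc{Contract}. Scale so that $w=1$, and let $\mu$ be the mean. For $|\theta-\mu|\le1$ we have $\pr{z_v\le\theta}=\frac12+\frac{\theta-x_v}4$. The expected fraction of values $z_v\le\theta$ is therefore $\frac12+\frac{\theta-\mu}4$. Taking $\theta=\mu\pm16n^{-1/3}$, Hoeffding's inequality and the guarantee of \textsc{Rough} give $|m_v-\mu|\le16n^{-1/3}$ for all $v$ w.h.p. So the vector $y^0=(x_v-m_v)_v$ satisfies the hypotheses of Lemma~\ref{lem:linear}.

Let $\hat y^j$ be the actual vector after $j$ splits, and let $y^j$ be the vector of Lemma~\ref{lem:linear} with the same targets. If $C$ is large enough, every clipping interval contains the entries of the corresponding vector $y^j$. Clipping by the sender therefore cannot increase $\|\hat y^j-y^j\|_1$. Neither can multiplying both vectors by a nonnegative matrix with column sums $1$. An altered message increases this distance by at most $2\tau/k$.

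By \eqref{eq:altered}, each of the first seven splits contributes $O(\beta n)$. All remaining splits together contribute $O(\beta n\log n)\cdot C/\log n=O(\beta n)$. The final clipping does not increase the distance either. Since $y^{7+J}$ and $y^0$ have the same sum, the mean of the $x_v$ changes by $O(\beta)$. The new values are within $16n^{-1/3}+\frac14n^{-1/4}$ of $\mu$, so they lie in an interval of length $n^{-1/4}$.

Call \textsc{Contract} twelve times, with lengths $w,wn^{-1/4},wn^{-2/4},\dots$. The mean moves by $O(\beta w)$ in total, and the final values differ by at most $n^{-3}$. Each node outputs its own value.
\end{proof}

The next procedure, \textsc{Spread}, removes the constant factor in front of $\beta$. Suppose the nodes hold $x_v\in[0,1]$ with mean $\mu$, and each knows a number $m_v$ with $|m_v-\mu|\le\lambda$. They perform a $K$-split, clipping each received number to $[0,1]$, and obtain $c_v$. They set
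\[
\tilde c_v=\clip(c_v,[m_v-2\lambda,m_v+2\lambda])
\]
and apply Lemma~\ref{lem:avg} to the $\tilde c_v$ with $w=6\lambda$, obtaining estimates $\hat c_v$. Let $c_v^*$ be the value that $c_v$ would have without alterations, so that $\sum_vc_v^*=n\mu$. Let $f_v$ be the number of altered messages that $v$ receives in the $K$-split.

\begin{lemma}\label{lem:spread}
W.h.p., for every $v$, the number $\tilde c_v$ lies between $c_v^*$ and $c_v$, and
\[
\Big|\hat c_v-\frac1n\sum_u\tilde c_u\Big|\le O(\lambda\beta)+n^{-3},\qquad\Big|\sum_u\tilde c_u-n\mu\Big|\le(1+\lambda)\beta n .
\]
\end{lemma}
\begin{proof}
The number $c_v^*$ is a sum of independent terms in $[0,1/K]$ and has mean $\mu\le1$. For large $A_\lambda$, Bernstein's inequality gives $|c_v^*-\mu|\le\lambda$ w.h.p. Thus $c_v^*$ lies in the clipping interval, which proves the first claim. All $\tilde c_v$ are within $3\lambda$ of $\mu$, so Lemma~\ref{lem:avg} applies. Finally, $|\tilde c_v-c_v^*|\le f_v/K$, and we sum using \eqref{eq:altered}.
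\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the mean]
Obtain the $m_v$ from Theorem~\ref{thm:near} with accuracy $\lambda$ and $\gamma=\frac1{2n}$, and run \textsc{Spread}. The error is $(1+O(\lambda))\beta+n^{-3}$. For small enough $\lambda$, the first term is at most $(1+\eta/2)\beta\le(1-\eta/4)\eps$. The second is at most $\eta\eps/4$, because $\eps\ge1/n$.
\end{proof}

\subsection{Quantiles}

Append a random tag of $O(\log n)$ bits to each input, so that the inputs are distinct w.h.p. Removing the tag from a correct answer gives a correct answer for the original inputs. Let $\cD$ and $\rk$ be as in the proof of Theorem~\ref{thm:near}. For a real $\rho'$, call $y\in\cD$ \emph{$s$-close to $\rho'$} if, for all thresholds $\theta$,
\[
\rk(\theta)\ge\rho'+s\ \Rightarrow\ y\le\theta,\qquad\qquad\rk(\theta)\le\rho'-s\ \Rightarrow\ y>\theta .
\]
We need values that are $\eps n$-close to $\rho:=\phi n$. For modified inputs $\tilde x_v\in\cD$, define $\widetilde\rk$ and closeness in the same way. Call the elements of $\cD\setminus\{\bot,\top\}$ \emph{tokens}.

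\begin{lemma}\label{lem:select}
Let $\beta n+1\le m\le n^{0.8}$. Suppose that at most $7m$ of the $\tilde x_v$ are tokens, and that $|\widetilde\rk(\bot)-\rho'|\le8m$ for a known $\rho'$. In $O(\log n)$ rounds, w.h.p.\ every node finds a value that is $s$-close to $\rho'$ for $\tilde x$, where
\[
s=(1+C_1\lambda)\beta n+mn^{-0.2}
\]
and $C_1$ does not depend on $\lambda$.
\end{lemma}
\begin{proof}
Let $h$ be the constant from the load bound, and put $H=h+\lceil h/\lambda\rceil$. Whenever a node receives more than $H$ tokens in one of the batches below, it discards the whole batch.

\emph{Step 1: spreading.} Every node pushes $\tilde x_v$ in $K$ rounds and keeps the batch of tokens that it receives. The same messages serve as the $K$-split of \textsc{Spread} for the indicators of $\tilde x_v=\bot$, with $m_v=\rho'/n$. The nodes complete \textsc{Spread} and set $\ell_v=n\hat c_v$.

Fix a threshold $\theta$. Let $t_v$ count the tokens at most $\theta$ that $v$ keeps, and let $t_v^*$ count those sent to it before alteration. Only $7mK\le n^{0.95}$ tokens are sent, so w.h.p.\ at most $h$ are sent to any node. We claim that
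\begin{equation}\label{eq:joint}
|(K\tilde c_v+t_v)-(Kc_v^*+t_v^*)|\le(1+\lambda)f_v .
\end{equation}
By Lemma~\ref{lem:spread}, $\tilde c_v-c_v^*=\xi(c_v-c_v^*)$ for some $\xi\in[0,1]$. Give a message score $\xi$ if it is $\bot$, score $1$ if it is a token at most $\theta$, and score $0$ otherwise. If $v$ does not discard, the difference in \eqref{eq:joint} is the change of total score caused by the alterations, and so has absolute value at most $f_v$. If $v$ discards, then $f_v>H-h\ge h/\lambda$, and the absolute value is at most $f_v+h\le(1+\lambda)f_v$. This proves the claim.

Let $N_0(\theta)=\sum_vt_v$. We have $\sum_v(Kc_v^*+t_v^*)=K\,\widetilde\rk(\theta)$. Summing \eqref{eq:joint} and using \eqref{eq:altered} and Lemma~\ref{lem:spread} gives, for every node $v$,
\begin{equation}\label{eq:first}
\left|\ell_v+N_0(\theta)/K-\widetilde\rk(\theta)\right|\le(1+O(\lambda))\beta n+n^{-2}.
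\end{equation}
Lemma~\ref{lem:spread} and the hypothesis on $\rho'$ also give $|\ell_v-\rho'|=O(m)$.

\emph{Step 2: duplication.} Let $j^*\ge0$ be the largest integer with $\Lambda:=2^{j^*}K\le n^{0.9}/m$. Repeat the following $j^*=O(\log n)$ times. During $2H$ rounds, each node pushes each of its tokens twice and otherwise pushes blanks. It then replaces its tokens by the batch it received.

Let $N_j$ be the number of tokens after $j$ repetitions, and $N_j(\theta)$ the number of those that are at most $\theta$. By \eqref{eq:altered}, $N_0\le9mK$, and each repetition has $O(\beta n\log n)$ altered messages. Hence $N_j=O(2^jmK)=O(n^{0.9})$. By the load bound, w.h.p.\ at most $h$ tokens are sent to any node in any repetition.

A node that receives no altered message therefore keeps exactly the tokens sent to it. At any other node, the number sent and the number kept both lie in $[0,H]$. Thus $|N_{j+1}(\theta)-2N_j(\theta)|=O(H\beta n\log n)$. Summing a geometric series, we obtain for large enough $A_\lambda$
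\begin{equation}\label{eq:second}
\left|N_{j^*}(\theta)/\Lambda-N_0(\theta)/K\right|=O(H\beta n\log n/K)\le\lambda\beta n .
\end{equation}

\emph{Step 3: a median.} Node $v$ draws a value $z_v$. It picks each of its tokens with probability $\frac1{4H}$, picks $\bot$ with probability $\frac12+\frac{\Lambda(\ell_v-\rho')}{4Hn}$, and otherwise picks $\top$. These probabilities are valid, since $\Lambda|\ell_v-\rho'|=O(n^{0.9})$. With $\bar\ell$ the mean of the $\ell_v$, the expected fraction of values $z_v\le\theta$ is
\[
\frac12+\frac\Lambda{4Hn}\left(\frac{N_{j^*}(\theta)}\Lambda+\bar\ell-\rho'\right).
\]
Suppose $\widetilde\rk(\theta)\ge\rho'+s$. For large enough $C_1$, \eqref{eq:first} and \eqref{eq:second} show that the bracket is at least $\frac12mn^{-0.2}$. Since $\Lambda>n^{0.9}/(2m)$, the expectation exceeds $\frac12$ by at least $n^{-0.3}/(16H)\ge3n^{-1/3}$. Likewise, if $\widetilde\rk(\theta)\le\rho'-s$, it is at most $\frac12-3n^{-1/3}$. By Hoeffding's inequality, a \textsc{Rough} median of the $z_v$ is w.h.p.\ $s$-close to $\rho'$.
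\end{proof}

An \emph{$m$-window} is a choice of $\tilde x_v\in\{x_v,\bot,\top\}$ for every node, with at most $7m$ tokens, such that $\tilde x_v=\bot$ only if $\rk(x_v)<\rho-m$, and $\tilde x_v=\top$ only if $\rk(x_v)>\rho+m$.

\begin{lemma}\label{lem:window}
Let $m\ge1$.
\begin{enumerate}
\item[(i)] If each node $v$ knows values $a_v$ and $b_v$ that are $m$-close to $\rho-2m$ and $\rho+2m$ respectively, the nodes can form an $m$-window without communication.
\item[(ii)] In an $m$-window, $\rho-7m\le\widetilde\rk(\bot)\le\rho$. Moreover, if $|\rho'-\rho|+s\le m-1$, a value that is $s$-close to $\rho'$ for $\tilde x$ is also $s$-close to $\rho'$ for $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Set $\tilde x_v=\bot$ if $x_v<a_v$, set $\tilde x_v=\top$ if $x_v\ge b_v$, and set $\tilde x_v=x_v$ otherwise. Apply closeness with $\theta=x_v$. In the three cases we get $\rk(x_v)<\rho-m$, $\rk(x_v)>\rho+m$, and $|\rk(x_v)-\rho|<3m$, respectively. The last case occurs for at most $6m+1\le7m$ nodes.

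(ii) Fewer than $\rho-m$ nodes, or none, hold $\bot$. At least $\min\{n,\lfloor\rho+m\rfloor\}\ge\rho$ nodes do not hold $\top$. This gives the first claim. The second follows from
\[
\min\{\rk(\theta),\lfloor\rho+m\rfloor\}\le\widetilde\rk(\theta)\le\max\{\rk(\theta),\rho-m\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for quantiles]
Choose $\lambda$ with $C_1\lambda\le\eta/2$. Let $m_i=4(\beta n+1)n^{i/10}$, and let $I\le7$ be the least index with $m_I\ge n^{0.7}$. Then $m_I\le n^{0.8}$.

Two calls to \textsc{Rough} give values that are $m_I$-close to $\rho\pm2m_I$. If a target is below $0$ or above $n$, the value $\bot$ or $\top$, respectively, will do. By Lemma~\ref{lem:window}(i), we get an $m_I$-window.

Given an $m_i$-window with $i\ge1$, apply Lemma~\ref{lem:select} with $m=m_i$ and $\rho'=\rho\pm2m_{i-1}$. Its hypotheses hold by Lemma~\ref{lem:window}(ii). Its error is at most $2\beta n+m_in^{-0.2}\le m_{i-1}$, and $3m_{i-1}\le m_i-1$. So Lemma~\ref{lem:window} yields an $m_{i-1}$-window.

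Finally, apply Lemma~\ref{lem:select} to the $m_0$-window with $\rho'=\rho$. The error is at most
\[
(1+\eta/2)\beta n+4(\beta n+1)n^{-0.2}\le\min\{\eps n,\,m_0-1\}.
\]
By Lemma~\ref{lem:window}(ii), every node obtains a value that is $\eps n$-close to $\rho$. We made a constant number of calls, each taking $O(\log n)$ rounds.
\end{proof}

\section{Lower Bounds on Round Complexity}\label{app:lower}

We prove Theorem~\ref{thm:lower} in a stronger model. In each round every node calls a uniformly random node, and \emph{both} ends of each call send a message of arbitrary length. A message may depend on the sender's history and on the identities of its current partners. The adversary may replace all messages sent by corrupted nodes. Silence counts as a blank message, which may also be replaced.

Decreasing $\beta$ only weakens the adversary, so we may assume $R\le\log n$. Then $\Delta\ge n^{-1/5}$. Take $R_0$ large, and put
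\[
\alpha=2(\eps+\Delta)\le\tfrac12,\qquad\kappa=20\Delta\le\tfrac12,\qquad\Gamma=\left\lfloor\frac{R^2}{7200\ln R}\right\rfloor .
\]
We show that $T\le\min\{\Gamma/10,\ \frac12\log_{10}n\}$ rounds do not suffice.

In \emph{world} $b\in\{+,-\}$, the inputs are independent bits, equal to $1$ with probability $(1+b\alpha)/2$. With probability $1-o(1)$, the fraction of ones is above $\frac12+\eps$ in world $+$ and below $\frac12-\eps$ in world $-$. For both problems, a correct answer is then above $\frac12$ in world $+$ and below $\frac12$ in world $-$.

\textbf{Trees and views.} Let $\cT(u,t)$ be the following tree. Its root is labeled $u$. For each call of a round $j\le t$ that joins $u$ to a node $w$, the root has a child subtree $\cT(w,j-1)$. A \emph{view} assigns a bit to each vertex of such a tree.

Given the calls and the algorithm's random bits, a view on $\cT(u,t)$ determines a state of $u$ after round $t$. To obtain it, use the root bit as the input and recursively simulate the children to get the received messages. Our adversary only sends messages obtained from views in this way. We may therefore assume that nodes send their views. A node's view then consists of its input and the views it has received, and its output is a function of this view, the calls and the random bits.

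For each tree $\cT$, we recursively define laws $P_\pm$ and $Q_\pm$ on its views. Under $P_b$, the root bit is distributed as in world $b$, and the child subtrees independently have their laws $Q_b$. Write $P_\pm=M\cdot(1\pm\chi)$, where $M=(P_++P_-)/2$. Define
\[
Q_\pm=M\cdot(1\pm\bar\chi),\qquad\bar\chi=\clip(\chi,[-\kappa,\kappa]).
\]
By induction, flipping all bits interchanges $P_+$ and $P_-$. So $M$ is invariant and $\chi$ is odd under this flip. It follows that $Q_\pm$ are probability laws, which the flip also interchanges. In either world, the total variation distance between $P_b$ and $Q_b$ is
\[
\cost(\cT):=\tfrac12\E_M|\chi-\bar\chi|=\E_M(\chi-\kappa)_+ .
\]

\begin{lemma}\label{lem:cost}
If the root of $\cT$ has $d$ children, then $\cost(\cT)\le\beta-2\Delta+30\Delta\,d\,\mathbf 1[d>\Gamma]$.
\end{lemma}
\begin{proof}
Write the joint laws of the children's views in the two worlds as $N\cdot(1\pm\psi)$. Then $\psi$ is symmetric about zero under $N$. Also $\psi=\tanh(Z/2)$, where
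\[
Z=\sum_{i=1}^dZ_i,\qquad Z_i=\ln\frac{1+\bar\chi_i}{1-\bar\chi_i}.
\]
In either world the $Z_i$ are independent and $|Z_i|\le3\kappa$. Since $Z_i$ is odd, $|\E Z_i|=|\E_{M_i}[\bar\chi_iZ_i]|\le3\kappa^2$.

Encode the root bit as $s=\pm1$. Then $M=\frac12N(1+\alpha s\psi)$ and $M\chi=\frac12N(\alpha s+\psi)$. Put $\alpha'=\alpha-\kappa/2=2\eps-8\Delta\ge\eps$. Using $1+\alpha s\psi\ge\frac12$ and the symmetry of $\psi$,
\begin{align*}
\cost(\cT)&=\tfrac12\sum_{s=\pm1}\E_N\big(\alpha s+\psi-\kappa(1+\alpha s\psi)\big)_+\\
&\le\tfrac12\E_N(\psi+\alpha')_++\tfrac12\E_N(\psi-\alpha')_+\\
&=\tfrac{\alpha'}2+\E_N(\psi-\alpha')_+\ \le\ \beta-3\Delta+\E_N(\psi-\eps)_+ .
\end{align*}
We always have $|\psi|\le|Z|/2\le30\Delta d$, which settles the case $d>\Gamma$.

If $d\le\Gamma$, then $|\E Z|\le3\kappa^2\Gamma\le\eps$ and $18\kappa^2d\le\eps^2/\ln R$. For $z\ge0$, Hoeffding's inequality gives, in either world and hence under $N$,
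\[
\pr{\psi>\eps+z}\le\exp\left(-\frac{(\eps+2z)^2\ln R}{\eps^2}\right)\le\frac1R\,e^{-4z\ln R/\eps}.
\]
Integrating over $z$ gives $\E_N(\psi-\eps)_+\le\eps/R=\Delta$.
\end{proof}

Call an ordered pair $(u,u')$ \emph{bad} if some node occurs twice in the disjoint union of $\cT(u,T)$ and $\cT(u',T)$. Call $u$ \emph{bad} if some node occurs twice in $\cT(u,T)$. Let $d_u$ be the number of calls involving $u$ in the $T$ rounds.

\begin{lemma}\label{lem:graph}
With probability at least $0.98$ over the calls, there are at most $300n^{3/2}$ bad pairs, there are at most $300\sqrt n$ bad nodes, and $\frac1n\sum_ud_u\mathbf 1[d_u>\Gamma]\le\frac1{30}$.
\end{lemma}
\begin{proof}
For $u\ne u'$, explore backwards in time. Let $S_T=\{u,u'\}$, and obtain $S_{t-1}$ from $S_t$ by adding the partners of its nodes in round $t$. Condition on $|S_t|=s$. A repetition can arise in round $t$ only if a call has both ends in $S_t$, or two calls join $S_t$ to the same outside node. This has probability at most $3s^2/n$.

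Moreover, $|S_{t-1}|$ is dominated by $2s+\Bin(n,s/n)$, whose second moment is at most $10s^2$. So the pair is bad with probability at most $\sum_{j<T}12\cdot10^j/n\le2n^{-1/2}$. Including the diagonal, the expected number of bad pairs is at most $3n^{3/2}$. Markov's inequality gives the first claim with probability $0.99$. The second claim follows, since a bad node is the first entry of $n$ bad pairs.

Next, $d_u$ is dominated by $T+\Bin(nT,1/n)$, so $\E\,2^{d_u}\le e^{2T}\le e^{\Gamma/5}$. Since $d\,\mathbf 1[d>\Gamma]\le\Gamma2^{d-\Gamma}$, for large $R_0$ we get
\[
\E\big[d_u\mathbf 1[d_u>\Gamma]\big]\le\Gamma2^{-\Gamma}e^{\Gamma/5}\le\tfrac1{3000}.
\]
Markov's inequality gives the third claim with probability $0.99$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In world $b$, the adversary acts as follows before round $t$. For each node $u$ it takes a maximal coupling of the laws $P_b$ and $Q_b$ of $\cT(u,t-1)$. With fresh randomness, it draws the second coordinate given that the first equals the view of $u$. If the result differs from that view, it corrupts $u$ and sends the new view instead. This choice uses only the past. We first ignore the limit of $\beta n$ corruptions.

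Condition on calls that satisfy Lemma~\ref{lem:graph}. By Lemma~\ref{lem:cost}, for every $t\le T$,
\begin{equation}\label{eq:budget}
\frac1n\sum_u\cost(\cT(u,t))\le\beta-\Delta .
\end{equation}
If $u$ is not bad, the child subtrees at each vertex of its tree depend on disjoint sets of inputs and adversarial coins. By induction, the view of $u$ after round $t$ has law $P_b$. So $u$ is corrupted in round $t+1$ with probability $\cost(\cT(u,t))$. For a pair that is not bad, the two corruption events are independent.

The number of corruptions in a round therefore has mean at most $(\beta-\Delta)n+300\sqrt n$ and variance at most $300n^{3/2}$. Since $\Delta n\ge n^{4/5}$, Chebyshev's inequality shows that it exceeds $\beta n$ with probability $O(n^{-1/10})$. Let the adversary stop corrupting as soon as it would exceed its limit. It is now $\beta$-strong, and the execution changes with probability $o(1)$.

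For a node $u$ that is not bad, the total variation distance between its final views in the two worlds is
\[
\E_M|\chi|\le\kappa+2\cost(\cT(u,T)).
\]
By \eqref{eq:budget}, the average of the right-hand side over all nodes is at most $2\eps+18\Delta\le0.4$ for large $R_0$. Choose the world uniformly at random. A node whose two laws have distance $x$ fails to answer on the correct side of $\frac12$ with probability at least $(1-x)/2$. Hence the expected fraction of incorrect nodes is at least $0.98\cdot0.3-o(1)>0.29$.

An algorithm with correctness level $\gamma\le\frac1{10}$ and success probability $\frac9{10}$ makes this expectation at most $0.2$. This contradiction proves the theorem.
\end{proof}

\end{document}
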